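\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the ABP estimate for the infinity Laplacian]{A short proof of the Aleksandrov-Bakelman-Pucci estimate for the infinity Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the Aleksandrov-Bakelman-Pucci type estimate of Charro, De Philippis, Di Castro and M\'aximo for the normalized infinity Laplacian. The equation is tested at a single point, against a concave function of one variable. The proof yields a pointwise bound and the optimal constant, and it also covers the normalized $p$-Laplacian and the non-normalized operators.
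\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

In this paper we give a short proof of the Aleksandrov-Bakelman-Pucci (ABP) type estimates of \cite{CDDM}. They concern the operators
\begin{equation}\label{inflap}
\Delta_\infty u=\langle D^2u\,\nabla u,\nabla u\rangle,
\qquad
\Delta_\infty^N u=|\nabla u|^{-2}\Delta_\infty u,
\end{equation}
and, for $1<p<\infty$,
\begin{equation}\label{plap}
\Delta_p u={\rm div}\big(|\nabla u|^{p-2}\nabla u\big),
\qquad
\Delta_p^N u=\frac1p\,|\nabla u|^{2-p}\Delta_p u.
\end{equation}

The classical ABP estimate controls a subsolution of a uniformly elliptic equation by the $L^n$ norm of the right-hand side on the contact set, see \cite{CC}. Charro, De Philippis, Di Castro and M\'aximo \cite{CDDM} showed that this is false for $\Delta_\infty^N$ and found a substitute. If $-\Delta_\infty^N u\le f$ in a bounded open set $\Omega$ of diameter $d$, and $\sup_\Omega u>\sup_{\partial\Omega}u^+$, then
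\begin{equation}\label{original}
\big(\sup_\Omega u-\sup_{\partial\Omega}u^+\big)^2\le 2\,d^2\int_{\sup_{\partial\Omega}u^+}^{\sup_\Omega u}\|f^+\cdot 1_{C^+(u)}\|_{L^\infty(\{u^+=r\})}\,dr,
\end{equation}
where $C^+(u)$ is the upper contact set.

Their proof, the only one we know of, regularizes $u$ by sup-convolution and shows that the concave envelope of the regularized function is $\mathcal C^{1,1}_{\rm loc}$. It then combines the area and coarea formulas, Hadamard's determinant inequality, a decomposition of the Hessian along level sets, and the Gauss-Bonnet theorem. Finally it passes to the limit in the contact sets. Kitano \cite{Kitano} has recently adapted this scheme to a weighted $1$-Laplacian.

The proof below needs none of these tools. We take a positive continuous function $G(r)$ slightly above the integrand in \eqref{original}, solve $-h''=G(h)$, and slide the graph of $h(\langle e,x\rangle)$ horizontally towards the graph of $u$. Apart from the definition of viscosity subsolution, only calculus in one variable, elementary convexity and dominated convergence are used. The constant $2d^2$ improves to $d^2/2$, which is optimal.

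\medskip

The devices we use are well known. Integrating $h''=\pm G(h)$ to obtain a priori bounds is familiar from the work of Keller \cite{Keller} and Osserman \cite{Osserman}, and for the sliding method we refer to Berestycki and Nirenberg \cite{BN}. Composing a viscosity solution with the inverse of a one-dimensional solution, as we do, is the basis of the two-point estimates of Andrews and Xiong \cite{AX}. For the infinity Laplacian, profiles depending on the distance to the boundary appear in \cite{BK}, and a priori bounds for right-hand sides depending on $u$ are proved in \cite{BM,MP}, in the latter by means of radial Keller-Osserman barriers.

Our contribution is the observation that \eqref{original} is itself a bound of this kind. The nonlinearity $G$ can be manufactured from $u$ and $f$, and the concavity of the barrier means that it has to dominate $f$ only on the contact set. We do not address the estimates of the modulus of continuity in \cite{CDDM}, nor the question raised there of a bound in terms of $\|f\|_{L^s(\Omega)}$ with $n<s<\infty$.

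Section \ref{sec.prelim} fixes the notation. Section \ref{sec.inf} contains the proof of \eqref{original}, and Section \ref{sec.p} treats the other three operators. In Section \ref{sec.example} we check that the constant cannot be lowered further.

\section{Notation and preliminaries}\label{sec.prelim}

Throughout, $\Omega\subset\mathbb R^n$ is a bounded open set, $d$ is its diameter and $\Omega^*$ is its convex hull. The set $\Omega^*$ is open and also has diameter $d$, so
\begin{equation}\label{delta}
\delta(x):={\rm dist}(x,\partial\Omega^*)\le \frac d2\qquad\text{for }x\in\Omega.
\end{equation}
We write $u^\pm=\max\{\pm u,0\}$. Results of \cite{CDDM} are numbered as in the arXiv version.

\begin{definition}\label{def.visc}
Let $\mathcal L$ be one of the operators in \eqref{inflap} and \eqref{plap}, and let $u,f\in\mathcal C(\Omega)$. We write $-\mathcal Lu\le f$ if
\[
-\mathcal L\varphi(z)\le f(z)
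\]
whenever $\varphi$ is $\mathcal C^2$ near $z\in\Omega$, $\nabla\varphi(z)\ne0$, and $u-\varphi$ has a local maximum at $z$. We write $-\mathcal Lu\ge f$ if $-\mathcal L(-u)\le -f$.
\end{definition}

Nothing is required where the gradient of the test function vanishes. Hence every viscosity subsolution or supersolution in the sense of \cite[Section 2]{CDDM} satisfies the corresponding condition above.

Our test functions have the form $\varphi(x)=h(\langle e,x\rangle+c)$ with $|e|=1$ and $h'>0$. Then $\nabla\varphi=h'e$ and $D^2\varphi=h''\,e\otimes e$, so that
\begin{equation}\label{oneD}
\begin{aligned}
\Delta_\infty^N\varphi&=h'', &\qquad \Delta_\infty\varphi&=(h')^2h'',\\
\Delta_p^N\varphi&=\frac{p-1}{p}\,h'', &\qquad \Delta_p\varphi&=(p-1)(h')^{p-2}h''.
\end{aligned}
\end{equation}

\section{The estimate for the normalized infinity Laplacian}\label{sec.inf}

The right-hand side of \eqref{original} sees $f$ one level at a time, and only on the contact set. A barrier solving $-h''=G(h)$ with $G>0$ matches both features. The equation is autonomous, so wherever a horizontal translate of the barrier touches $u$, its second derivative is determined by the value of $u$. The barrier is also concave, so it can touch $u$ from above only on the contact set.

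\begin{definition}\label{def.contact}
Given $u\in\mathcal C(\overline\Omega)$, put $m=\sup_{\partial\Omega}u^+$ and $M=\sup_\Omega u$. For $x\in\Omega^*$ let
\[
\Gamma(x)=\inf\big\{L(x):\ L\text{ affine},\ L\ge\max\{u,m\}\text{ in }\overline\Omega\big\}.
\]
The upper contact set is $C^+(u)=\{x\in\Omega:\ u(x)=\Gamma(x)\}$. Given also $f\in\mathcal C(\Omega)$, for $m<r\le M$ we put
\[
g(r)=\|f^+\cdot1_{C^+(u)}\|_{L^\infty(\{u^+=r\})}=\sup\big\{f^+(x):\ x\in C^+(u),\ u(x)=r\big\},
\]
with $\sup\emptyset=0$.
\end{definition}

The function $\Gamma$ is finite and concave on the open set $\Omega^*$, hence continuous. Therefore $C^+(u)$ is relatively closed in $\Omega$.

\begin{remark}
These are the conventions used in the proof of \cite[Theorem 3.2]{CDDM}. There $m$ is normalized to be $0$, the envelope is that of $u^+$ extended by zero to $\Omega^*$, and the norm on a level set is the pointwise supremum. Using the envelope of $u$, or of $u^+$ without the normalization, can only enlarge the contact set, so our estimates hold for those choices too. As in \cite{CDDM}, upper bounds concern the case $M>m$, since otherwise $u\le m$ already.
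\end{remark}

The next theorem contains \cite[Theorem 3.2]{CDDM}.

\begin{theorem}\label{main}
Let $f\in\mathcal C(\Omega)$ and $u\in\mathcal C(\overline\Omega)$. If $-\Delta_\infty^Nu\le f$ in $\Omega$ and $M>m$, then
\begin{equation}\label{pointwise}
u(x)\le m+\delta(x)\Big(2\int_m^M g(r)\,dr\Big)^{1/2}\qquad\text{for all }x\in\Omega,
\end{equation}
and in particular
\begin{equation}\label{sub}
\big(\sup_\Omega u-\sup_{\partial\Omega}u^+\big)^2\le\frac{d^2}{2}\int_{\sup_{\partial\Omega}u^+}^{\sup_\Omega u}\|f^+\cdot1_{C^+(u)}\|_{L^\infty(\{u^+=r\})}\,dr.
\end{equation}
If instead $-\Delta_\infty^Nu\ge f$ in $\Omega$, then
\begin{equation}\label{super}
\big(\sup_\Omega u^--\sup_{\partial\Omega}u^-\big)^2\le\frac{d^2}{2}\int_{\sup_{\partial\Omega}u^-}^{\sup_\Omega u^-}\|f^-\cdot1_{C^+(-u)}\|_{L^\infty(\{u^-=r\})}\,dr.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{delta}, estimate \eqref{pointwise} implies \eqref{sub}. Estimate \eqref{super} either reads $0\le0$ or is \eqref{sub} for $-u$ and $-f$. So it suffices to prove \eqref{pointwise} at a given point $x_0\in\Omega$.

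Let $y\in\partial\Omega^*$ be nearest to $x_0$, and let $e$ be the inner unit normal of a supporting hyperplane of $\Omega^*$ at $y$. Then
\begin{equation}\label{direction}
\langle e,x_0-z\rangle\le\langle e,x_0-y\rangle\le\delta(x_0)\qquad\text{for all }z\in\overline\Omega.
\end{equation}
Fix $a$ and $b$ with $m<a<M<b$, and let $K=C^+(u)\cap\{u\ge a\}$. Since $u<a$ on $\partial\Omega$, this is a compact subset of $\Omega$. It is nonempty because it contains the maximum points of $u$.

\medskip

\noindent\textsc{Step 1. }\emph{If $G:\mathbb R\to(0,\infty)$ is continuous and $f<G(u)$ on $K$, then}
\begin{equation}\label{claim}
u(x_0)\le a+\delta(x_0)\Big(2\int_a^bG(r)\,dr\Big)^{1/2}.
\end{equation}

For $s<b$ define
\begin{equation}\label{psi}
\psi(s)=\int_a^s\Big(2\int_t^bG(r)\,dr\Big)^{-1/2}dt.
\end{equation}
This function is $\mathcal C^2$, and $\psi'$ is positive and increasing. Its inverse $h$ is therefore $\mathcal C^2$, with $h'>0$ and $(h')^2=2\int_h^bG$. Differentiating gives $-h''=G(h)$.

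Let $v=\max\{u,a\}$, and let $z$ be a maximum point of $\psi(v(x))-\langle e,x\rangle$ in $\overline\Omega$. Thus
\begin{equation}\label{touch}
\psi(v(x))\le\psi(v(z))+\langle e,x-z\rangle\qquad\text{for all }x\in\overline\Omega.
\end{equation}
The convex function $\psi$ lies above its tangent line at $v(z)$, so \eqref{touch} gives
\begin{equation}\label{plane}
v(x)\le v(z)+\frac{\langle e,x-z\rangle}{\psi'(v(z))}\qquad\text{for all }x\in\overline\Omega.
\end{equation}

Suppose that $v(z)>a$. Then $z\in\Omega$ and $v=u$ near $z$. The right-hand side of \eqref{plane} is an affine function that lies above $\max\{u,m\}$ and equals $u$ at $z$, so $z\in K$. By \eqref{touch}, the function
\[
\varphi(x)=h\big(\psi(u(z))+\langle e,x-z\rangle\big),
\]
defined near $z$, touches $u$ from above at $z$. Its gradient does not vanish, so \eqref{oneD} and Definition \ref{def.visc} yield
\[
G(u(z))=-\Delta_\infty^N\varphi(z)\le f(z).
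\]
This is impossible at a point of $K$. Hence $v(z)=a$, and \eqref{claim} follows from \eqref{plane} with $x=x_0$ together with \eqref{direction}.

\medskip

\noindent\textsc{Step 2. }\emph{Choice of $G$.} We use the classical Lipschitz approximation of an upper semicontinuous function. For $k\ge1$ and $r\in\mathbb R$ let
\[
G_k(r)=\frac1k+\max_{x\in K}\big(f(x)-k\,|u(x)-r|\big)^+.
\]
These functions are positive, bounded and Lipschitz, they decrease with $k$, and $f^+<G_k(u)$ on $K$.

Let $r\in[a,M]$ and $\gamma=\lim_kG_k(r)$. We check that $\gamma=g(r)$. Clearly $\gamma\ge g(r)\ge0$, so we may assume $\gamma>0$. For large $k$ the maximum is then positive, and a point $x_k\in K$ attaining it satisfies $k\,|u(x_k)-r|\le\max_Kf$. A cluster point $\bar x\in K$ of $(x_k)$ therefore has $u(\bar x)=r$, and $\gamma\le f(\bar x)\le g(r)$.

Thus $G_k\downarrow g$ on $[a,M]$, which also shows that $g$ is measurable. We apply \eqref{claim} to $G_k$, let $b\downarrow M$, and then let $k\to\infty$ by dominated convergence. This gives
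\[
u(x_0)\le a+\delta(x_0)\Big(2\int_a^Mg(r)\,dr\Big)^{1/2}\le a+\delta(x_0)\Big(2\int_m^Mg(r)\,dr\Big)^{1/2}.
\]
Letting $a\downarrow m$ proves \eqref{pointwise}.
\end{proof}

Bounding the integrand in \eqref{sub} by its supremum, we recover \cite[Corollary 3.3]{CDDM} with a smaller constant.

\begin{corollary}
Let $f\in\mathcal C(\Omega)$ and $u\in\mathcal C(\overline\Omega)$. If $-\Delta_\infty^Nu\le f$ in $\Omega$, then
\[
\sup_\Omega u\le\sup_{\partial\Omega}u^++\frac{d^2}{2}\sup_{C^+(u)}f^+.
\]
If $-\Delta_\infty^Nu\ge f$, the same holds with $-u$ and $-f$ in place of $u$ and $f$.
\end{corollary}

\section{The normalized $p$-Laplacian and the non-normalized operators}\label{sec.p}

By \eqref{oneD}, each of our operators acts on the test functions as $\mathcal L\varphi=\lambda\,(h')^{q-2}h''$, with the following constants:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\mathcal L&\Delta_\infty^N&\Delta_p^N&\Delta_\infty&\Delta_p\\ \hline
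q&2&2&4&p\\
\lambda&1&\frac{p-1}{p}&1&p-1
\end{array}
\]
The proof of Theorem \ref{main} uses the operator only through this formula.

\begin{theorem}\label{general}
Let $1<p<\infty$, let $\mathcal L$, $q$ and $\lambda$ be as in the table, and let $f\in\mathcal C(\Omega)$ and $u\in\mathcal C(\overline\Omega)$. If $-\mathcal Lu\le f$ in $\Omega$ and $M>m$, then
\[
u(x)\le m+\delta(x)\Big(\frac q\lambda\int_m^Mg(r)\,dr\Big)^{1/q}\qquad\text{for all }x\in\Omega,
\]
and in particular
\begin{equation}\label{sub.q}
\big(\sup_\Omega u-\sup_{\partial\Omega}u^+\big)^q\le\frac q\lambda\Big(\frac d2\Big)^q\int_{\sup_{\partial\Omega}u^+}^{\sup_\Omega u}\|f^+\cdot1_{C^+(u)}\|_{L^\infty(\{u^+=r\})}\,dr.
\end{equation}
If instead $-\mathcal Lu\ge f$ in $\Omega$, then
\[
\big(\sup_\Omega u^--\sup_{\partial\Omega}u^-\big)^q\le\frac q\lambda\Big(\frac d2\Big)^q\int_{\sup_{\partial\Omega}u^-}^{\sup_\Omega u^-}\|f^-\cdot1_{C^+(-u)}\|_{L^\infty(\{u^-=r\})}\,dr.
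\]
\end{theorem}

\begin{proof}
In the proof of Theorem \ref{main}, replace \eqref{psi} by
\[
\psi(s)=\int_a^s\Big(\frac q\lambda\int_t^bG(r)\,dr\Big)^{-1/q}dt.
\]
Again $\psi$ is $\mathcal C^2$, and $\psi'$ is positive and increasing. The inverse $h$ satisfies $(h')^q=\frac q\lambda\int_h^bG$, and hence $-\lambda\,(h')^{q-2}h''=G(h)$. So $v(z)>a$ leads to the same contradiction $G(u(z))=-\mathcal L\varphi(z)\le f(z)$, and Step 1 gives
\[
u(x_0)\le a+\frac{\delta(x_0)}{\psi'(a)}=a+\delta(x_0)\Big(\frac q\lambda\int_a^bG(r)\,dr\Big)^{1/q}.
\]
The functions $G_k$ and the limits in Step 2 are unchanged.
\end{proof}

\begin{remark}
Theorem \ref{general} contains Theorems 3.5, 4.1 and 4.4 of \cite{CDDM}, with $d/2$ in place of $d$. For $\Delta_p^N$ the constant in \eqref{sub.q} is $\frac{p}{p-1}\cdot\frac{d^2}{2}$. It does not depend on $n$, and it tends to the constant in \eqref{sub} as $p\to\infty$.
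\end{remark}

\section{An example}\label{sec.example}

Smoothed cones, like those in \cite[Section 7]{CDDM}, show that the constant in \eqref{sub} is optimal. Let $\Omega$ be the unit ball, so that $d=2$, and for $\varepsilon>0$ let
\[
u(x)=w(|x|),\qquad w(\rho)=\sqrt{1+\varepsilon^2}-\sqrt{\rho^2+\varepsilon^2}.
\]
The function $u$ is smooth and concave and vanishes on $\partial\Omega$. Hence $m=0$, $M=\sqrt{1+\varepsilon^2}-\varepsilon$ and $C^+(u)=\Omega$. Moreover $-\Delta_\infty^Nu=f$ with $f(x)=-w''(|x|)>0$. Since $D^2u(0)=w''(0)\,{\rm Id}$, the equation also holds at the origin in the sense of \cite{CDDM}. The substitution $r=w(\rho)$ gives
\[
\frac{d^2}{2}\int_0^Mg(r)\,dr=2\int_0^1w''(\rho)\,w'(\rho)\,d\rho=w'(1)^2=\frac1{1+\varepsilon^2}.
\]
Both sides of \eqref{sub} therefore tend to $1$ as $\varepsilon\to0$.

\end{document}
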